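# Every Ideal on $\omega$ Can Be the Ideal of Good Scales at $\aleph_\omega$

Claude

*Autonomous unpublished manuscript*

## 1. INTRODUCTION.

Let $A\subseteq\omega$ be infinite, and let $\langle f_\alpha:\alpha<\aleph_{\omega+1}\rangle$ be a scale in $\prod_{n\in A}\aleph_n$, that is, a sequence which is increasing and cofinal modulo finite sets. An ordinal $\delta$ of uncountable cofinality is a *good point* if there are a cofinal $X\subseteq\delta$ and $m<\omega$ such that $\langle f_\alpha(n):\alpha\in X\rangle$ is strictly increasing for every $n\in A\setminus m$. The scale is *good* if every point of uncountable cofinality in some club is good. Consider the ideal
$$I_{gd}=\Big\{A\subseteq\omega: A\text{ is finite, or }\prod_{n\in A}\aleph_n\text{ carries a good scale of length }\aleph_{\omega+1}\Big\}.$$

The problem is to determine which ideals can occur as $I_{gd}$. It goes back to Cummings and Foreman [CF], who asked whether there must be a largest set, modulo bounded sets, that carries a good scale. Lambie-Hanson [LH] took up their question and studied the ideal of such sets at singular cardinals of countable cofinality.

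The two extremes are well understood. Weak square at $\aleph_\omega$ makes every scale good (see [CFM]), so that $I_{gd}=\mathcal P(\omega)$. Levine and Mildenberger [LM] showed that every scale can be good even when weak square fails. Martin's Maximum makes $I_{gd}$ the ideal of finite sets, by a theorem of Magidor (see [CM]). Between the extremes, Gitik and Sharon [GS] built a model in which $\aleph_{\omega^2}$ has a very good scale on one product and, as shown in [CF], a scale that is not good on another. As far as we know, no description of the possible ideals has been given, at $\aleph_\omega$ or at any other cardinal.

We show that there is no restriction at all, even if we require GCH and allow no new reals.

The method comes from Liu and Shelah [LS]. They control the cofinalities of $\sup(N\cap\aleph_n)$, for an elementary substructure $N$, one coordinate at a time. In their Theorem 4.1 they do so with a tree tagged by ideals, which splits at a prescribed set of coordinates and is bounded at the others. Their Theorem 3.1 ties these suprema to scales. We use tagged trees to decide on which sets of coordinates a scale is good. A fixed set of splitting coordinates would produce only very simple ideals. The new ingredient is that the set of splitting positions shrinks generically along a tower of length $\omega_1$ which encodes the given ideal. These are our results.

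**Theorem 3.1.** *Assume CH. Let $I$ be an ideal on $\omega$ containing the finite sets. Let $\omega_1<\mu_0<\mu_1<\cdots$ be regular cardinals with supremum $\mu$, and let $\vec g$ be a scale of length $\nu=\mu^+$ in $\prod_n\mu_n$. There is a forcing $\mathbb L$ of size at most $2^\mu$ which adds no reals and has the following property. In $V^{\mathbb L}$, and in every further extension by a countably closed forcing, $cf(\nu)>\omega$, and $\vec g$ is good on an infinite set $A\subseteq\omega$ if and only if $A\in I$.*

(See Definition 2.1.)

**Theorem 4.1.** *Assume GCH, and let $\kappa$ be $\kappa^{+\omega+1}$-supercompact. For every ideal $I$ on $\omega$ containing the finite sets, there is a forcing extension with the same reals in which GCH holds and $I_{gd}=I$.*

Thus $I_{gd}$ need not have a largest element modulo finite sets, and it need not be a P-ideal. It can be the ideal of sets of density zero. It can also be a maximal ideal. In that case, whenever $\omega$ is split into two infinite sets, exactly one of them carries a good scale.

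Throughout, $\mathcal P(\omega)$ counts as an ideal, "almost all" means all but finitely many, and stronger conditions are smaller.

## 2. PRELIMINARIES.

For ordinal-valued functions on $\omega$ we write $f<^*g$ *on $A$* if $f(n)<g(n)$ for almost all $n\in A$. We use $\le^*$ and $=^*$ in the same way, and we omit $A$ when $A=\omega$.

**Definition 2.1.** *Let $A\subseteq\omega$ be infinite. Let $\vec f=\langle f_\alpha:\alpha<\delta\rangle$ and $\vec g=\langle g_\beta:\beta<\nu\rangle$ be $<^*$-increasing on $A$, where $\delta$ and $\nu$ are limit ordinals.*

*(1) $\vec f$ is good on $A$ if $cf(\delta)>\omega$ and there are a cofinal $X\subseteq\delta$ and $m<\omega$ such that $f_\alpha(n)<f_{\alpha'}(n)$ for all $\alpha<\alpha'$ in $X$ and all $n\in A\setminus m$.*

*(2) $\vec f$ and $\vec g$ are interleaved on $A$ if every member of either sequence is $<^*$ on $A$ some member of the other.*

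Interleaving persists to outer models. So does goodness, as long as $cf(\delta)$ stays uncountable. We shall use the following standard facts without comment (see [Sh2] and [CFM]).

**Proposition 2.1.** *Let $\langle\mu_n:n<\omega\rangle$ be an increasing sequence of regular cardinals with supremum $\mu$.*

1. *If $2^\mu=\mu^+$, then $\prod_n\mu_n$ has a scale of length $\mu^+$.*
2. *A cofinal subset of $\prod_n\mu_n$ remains cofinal after any forcing that has size less than $\mu_0$, or that adds no $\omega$-sequences of ordinals.*
3. *If $\vec f$ and $\vec f'$ are scales of length $\mu^+$ in $\prod_{n\in A}\mu_n$, then $\vec f\restriction\delta$ and $\vec f'\restriction\delta$ are interleaved on $A$ for club many $\delta$.*

The next lemma is also well known.

**Lemma 2.1.** *Suppose that $\vec f$ and $\vec g$ are interleaved on $A$. Then their lengths have the same cofinality, and $\vec f$ is good on $A$ if and only if $\vec g$ is.*

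**Proof.** Let the lengths be $\delta$ and $\nu$. Interleaving gives monotone cofinal maps in both directions, so $cf(\delta)=cf(\nu)$.

Suppose $Y$ and $m$ witness that $\vec g$ is good on $A$. For $i<cf(\nu)$ choose $\alpha_i<\delta$ and $\beta_i<\beta_i'$ in $Y$ such that $g_{\beta_i}<^*f_{\alpha_i}<^*g_{\beta'_i}$ on $A$. Arrange that the $\beta_i$ are cofinal in $\nu$ and that $\beta'_i<\beta_{i'}$ for $i<i'$. Then the $\alpha_i$ are increasing and cofinal in $\delta$.

Since $cf(\nu)>\omega$, there is $m'\ge m$ such that, for unboundedly many $i$, both inequalities hold at every $n\in A\setminus m'$. For two such indices $i<i'$ and $n\in A\setminus m'$ we have
$$f_{\alpha_i}(n)<g_{\beta_i'}(n)<g_{\beta_{i'}}(n)<f_{\alpha_{i'}}(n).$$
So $\vec f$ is good on $A$. $\square$

We now encode an ideal by an increasing sequence of functions.

**Lemma 2.2.** *Assume CH, and let $I$ be an ideal on $\omega$ containing the finite sets. There is a $\le^*$-increasing sequence $\langle x_\xi:\xi<\omega_1\rangle$ in ${}^\omega\omega$, with $x_\xi(n)\le n$ for all $\xi$ and $n$, such that*

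1. *if $A\in I$, there is $\zeta$ such that $x_\eta=^*x_\zeta$ on $A$ for all $\eta\ge\zeta$;*
2. *if $B\notin I$ and $\xi<\omega_1$, there is $\eta>\xi$ such that $x_\eta(n)>x_\xi(n)$ for infinitely many $n\in B$.*

**Proof.** If $I=\mathcal P(\omega)$, let every $x_\xi$ be $0$. Otherwise list $I$ as $\langle A_\xi:\xi<\omega_1\rangle$. List $\mathcal P(\omega)\setminus I$ as $\langle B_\xi:\xi<\omega_1\rangle$, with each set occurring unboundedly often. It suffices to construct the $x_\xi$ so that

(a) $x_\xi(n)\le n$ for all $n$, and $n-x_\xi(n)\to\infty$;

(b) if $\xi<\eta$, then $x_\xi\le^*x_\eta$, and $x_\eta=^*x_\xi$ on $A_\xi$;

(c) $x_{\xi+1}(n)>x_\xi(n)$ for infinitely many $n\in B_\xi$.

Let $x_0=0$. Suppose $x_\xi$ is given. Since $B_\xi\notin I$, there is an infinite $Z\subseteq B_\xi$ whose intersection with each $A_i$, $i\le\xi$, is finite. Let $x_{\xi+1}(n)=x_\xi(n)+1$ if $n\in Z$ and $x_\xi(n)<n$. Let $x_{\xi+1}(n)=x_\xi(n)$ otherwise.

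Let $\eta$ be a limit ordinal. Write $\eta=\{i_k:k<\omega\}$, and choose an increasing sequence $\langle\xi_k:k<\omega\rangle$ of ordinals below $\eta$ with $\xi_k\ge i_k$. Choose $m_0<m_1<\cdots$ such that, for all $n\ge m_k$ and $l\le k$,

- $n-x_{\xi_k}(n)\ge k$ and $x_{\xi_l}(n)\le x_{\xi_k}(n)$;
- $x_{\xi_k}(n)=x_{i_l}(n)$ if $n\in A_{i_l}$.

This is possible by (a) and (b) below $\eta$. Put $x_\eta(n)=x_{\xi_k}(n)$ for $m_k\le n<m_{k+1}$, and $x_\eta(n)=0$ for $n<m_0$. Then (a) and (b) hold at $\eta$. $\square$

Finally, we shall use the determinacy of games of length $\omega$ with $G_\delta$ payoff, whose moves may come from an arbitrary set. This is a special case of Borel determinacy [Ma].

## 3. AN APPLICATION OF TAGGED TREES.

This section uses no large cardinals.

**Theorem 3.1.** *Assume CH. Let $I$ be an ideal on $\omega$ containing the finite sets. Let $\omega_1<\mu_0<\mu_1<\cdots$ be regular cardinals with supremum $\mu$, and let $\vec g$ be a scale of length $\nu=\mu^+$ in $\prod_n\mu_n$. There is a forcing $\mathbb L$ of size at most $2^\mu$ which adds no reals and has the following property. In $V^{\mathbb L}$, and in every further extension by a countably closed forcing, $cf(\nu)>\omega$, and $\vec g$ is good on an infinite set $A\subseteq\omega$ if and only if $A\in I$.*

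**Remarks.**

1. The generic object gives $n+1$ ordinals below $\mu_n$. Those of index less than $x_\xi(n)$ are bounded by a ground model function. On a set where the $x_\xi$ stabilize, the next one is an exact upper bound for $\vec g$. On any other set, $\vec g$ keeps overtaking new generic ordinals.
2. The use of stationary splitting and Fodor's lemma to obtain an exact upper bound is due to Cummings and Magidor [CM]. Splitting on points of cofinality $\omega_1$ appears in [LM].
3. The game in Lemma 3.1 is a variant of the argument of Namba [Na] and of Rubin and Shelah [RS]. Letting a condition be determined on a set taken from an ideal is an idea of Grigorieff [Gr].

Fix $\langle x_\xi:\xi<\omega_1\rangle$ as in Lemma 2.2. Order $\Omega=\{(n,j):j\le n<\omega\}$ lexicographically, so that it has order type $\omega$, and put
$$L_\xi=\{(n,j)\in\Omega:j<x_\xi(n)\}.$$
If $\xi<\eta$, then $L_\xi\setminus L_\eta$ is finite.

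A *node* is a function $t$ on a finite initial segment of $\Omega$ such that each $t(n,j)$ is an ordinal below $\mu_n$ of cofinality $\omega_1$. There are $\mu$ nodes. Let $p(t)$ be the first element of $\Omega$ outside $\mathrm{dom}(t)$. If $p(t)=(n,j)$, we call $n$ the *level* of $t$. We write $t^\frown\beta$ for $t\cup\{(p(t),\beta)\}$.

A *tree* is a nonempty set of nodes which is closed under initial segments and has no maximal element. For a tree $T$ and $s\in T$, let $\mathrm{Suc}_T(s)=\{\beta:s^\frown\beta\in T\}$, and let $T_s$ be the set of nodes of $T$ comparable with $s$.

**Definition 3.1.** *Let $L\subseteq\Omega$. A tree $T$ is a $(t,L)$-tree if*

1. *$t\in T$ and $T=T_t$;*
2. *whenever $t\subseteq s\in T$ and $p(s)\notin L$, the set $\mathrm{Suc}_T(s)$ is stationary in $\mu_n$, where $n$ is the level of $s$.*

*The forcing $\mathbb L$ consists of the trees which are $(t,L_\xi)$-trees for some $t$ and some $\xi<\omega_1$. It is ordered by inclusion.*

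Clearly $|\mathbb L|\le2^\mu$. We shall often use the following observation.

$(\dagger)$ If $T$ is a $(t,L)$-tree, $t\subseteq s\in T$ and $L\setminus L'\subseteq\mathrm{dom}(s)$, then $T_s$ is an $(s,L')$-tree.

In particular, for every $\eta<\omega_1$, every condition has an extension which is an $(s,L_{\eta'})$-tree for some $s$ and some $\eta'\ge\eta$. A generic filter determines a function $h$ on $\Omega$ which is a branch through each of its members.

**Lemma 3.1.** *Suppose $T\in\mathbb L$ forces that $\dot r\in{}^\omega2$ and that $\dot y$ is an $\omega$-sequence of ordinals. Then there are $T'\le T$, $r\in{}^\omega 2$ and a set $Y$ of size at most $\mu$ such that $T'$ forces $\dot r=r$ and $\mathrm{ran}(\dot y)\subseteq Y$.*

**Proof.** For $\eta<\omega_1$ and $r\in{}^\omega2$ we define a game $G(\eta,r)$. Player II opens with a pair $(s_0,U_0)$ such that $U_0\subseteq T$ is an $(s_0,L_\eta)$-tree. Given $(s_k,U_k)$, with $s_k$ of level $n$, round $k$ goes as follows.

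Player I plays a nonstationary set $E_k\subseteq\mu_n$, which must be empty if $p(s_k)\in L_\eta$. Player II picks $\beta_k\in\mathrm{Suc}_{U_k}(s_k)\setminus E_k$ and puts $s_{k+1}=s_k{}^\frown\beta_k$. She then does one of two things.

- She *waits*: $U_{k+1}=(U_k)_{s_{k+1}}$.
- She *commits*: she chooses an $(s_{k+1},L_\eta)$-tree $U_{k+1}\subseteq U_k$ which decides $\dot y(i)$ and forces $\dot r(i)=r(i)$. Here $i$ is the number of her earlier commitments.

Both players always have a legal move. Player II wins if she commits infinitely often. The payoff is $G_\delta$, so the game is determined.

**Claim.** *Player II has a winning strategy in some $G(\eta,r)$.*

**Proof of Claim.** Suppose that player I has a winning strategy $\Sigma_{\eta,r}$ in each game. We regard $\Sigma_{\eta,r}$ as a partial function on finite sequences of moves of II. For such a sequence $w$, ending at a node of level $n$, let $E(w)$ be the union of all the sets $\Sigma_{\eta,r}(w)$ that are defined. By CH there are only $\aleph_1$ pairs $(\eta,r)$. Since $\mu_n>\omega_1$, the set $E(w)$ is nonstationary in $\mu_n$.

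Let $\chi$ be large. Take a countable $N\prec H(\chi)$ containing $\mathbb L$, $T$, $\dot r$, $\dot y$, the sequence of the $L_\xi$, and the function $E$. Put $\eta=N\cap\omega_1$. We construct a real $r$ and a sequence of moves of II that defeats $\Sigma_{\eta,r}$.

After the opening, and after each commitment, the following will hold.

$(\ddagger)$ The sequence $w$ of moves made so far belongs to $N$. If it ends with $(s,U)$, then there is $\xi<\eta$ such that $U$ is an $(s,L_\xi)$-tree and $L_\xi\setminus L_\eta\subseteq\mathrm{dom}(s)$.

By $(\dagger)$, such a $U$ is an $(s,L_\eta)$-tree.

For the opening, take $t,\xi\in N$ such that $T$ is a $(t,L_\xi)$-tree. Choose $s_0\in T\cap N$ extending $t$, long enough that its domain contains the finite set $L_\xi\setminus L_\eta$. Let $U_0=T_{s_0}$.

Suppose $(\ddagger)$ holds and $i$ commitments have been made. For $s\subseteq v\in U$, let $w_v$ be $w$ followed by the moves that lead from $s$ to $v$, waiting each time. Let
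$$U^-=\{u\in U:\ u(p(v))\notin E(w_v)\text{ whenever }s\subseteq v\subsetneq u\text{ and }p(v)\notin L_\xi\}.$$
Then $U^-$ is an $(s,L_\xi)$-tree. Its definition does not mention $\eta$, so $U^-\in N$.

Choose $U'\le U^-$ in $N$ deciding $\dot y(i)$ and $\dot r(i)$, and let $r(i)$ be the value it gives to $\dot r(i)$. There are $s',\zeta\in N$ such that $U'$ is an $(s',L_\zeta)$-tree. As $\zeta<\eta$, we can choose $u\in U'\cap N$ properly extending both $s$ and $s'$, with $L_\zeta\setminus L_\eta\subseteq\mathrm{dom}(u)$. Player II now moves from $s$ to $u$. She waits at every step except the last, at which she commits to $U'_u$. Then $(\ddagger)$ holds again.

This defines $r$ and the moves of II. We check by induction that they are legal replies to $\Sigma_{\eta,r}$. Consider the move made at a node $v$ with $s\subseteq v\subsetneq u$, in the notation above. If $p(v)\in L_\eta$, player I has played the empty set. If $p(v)\notin L_\eta$, then $p(v)\notin L_\xi$ by $(\ddagger)$. Since $u\in U^-$, the move avoids $E(w_v)$, which contains $\Sigma_{\eta,r}(w_v)$. The commitments are legal by $(\dagger)$ and the definition of $r$.

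So II wins a play of $G(\eta,r)$ in which I follows $\Sigma_{\eta,r}$. This contradiction proves the claim.

Fix $\eta$, $r$ and a winning strategy for II, with opening $(s_0,U_0)$. We build a tree $T'$ above $s_0$. To each node $s\supseteq s_0$ of $T'$ we attach a partial play that follows the strategy and ends with a pair $(s,U(s))$.

Suppose the play for $s$ has been chosen. Let $\mathrm{Suc}_{T'}(s)$ be the set of ordinals which the strategy picks in reply to some legal move of I. For each such $\beta$, fix one move of I that produces it, and attach the resulting play to $s^\frown\beta$. If $p(s)\notin L_\eta$, then $\mathrm{Suc}_{T'}(s)$ is stationary, since otherwise I could play this very set. Hence $T'$ is an $(s_0,L_\eta)$-tree and $T'\le T$. Moreover $T'_s\subseteq U(s)$ for every $s\supseteq s_0$ in $T'$.

Fix $i<\omega$. Every branch of $T'$ gives a play won by II, so it passes through a node $s$ at which commitment number $i$ is made. Every condition $T''\le T'$ has a branch. It therefore contains such a node $s$, and then $T''_s\le U(s)$. It follows that $T'$ forces $\dot r(i)=r(i)$. It also forces $\dot y(i)$ to be one of the values decided by the conditions $U(s)$. There are at most $\mu$ such values. $\square$

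Thus $\mathbb L$ adds no reals, and so it preserves $\omega_1$. It also forces $cf(\nu)>\omega$.

For each $\beta<\mu$ of cofinality $\omega_1$, fix in $V$ a strictly increasing cofinal map $c_\beta:\omega_1\to\beta$. Let $\Pi$ denote $\prod_n\mu_n$ as computed in $V$.

**Lemma 3.2.** *The following hold in $V^{\mathbb L}$.*

1. *For every $u\in\Pi$ there is $\xi<\omega_1$ such that $h(n,j)>u(n)$ for almost all $(n,j)\in\Omega\setminus L_\xi$.*
2. *For every $\xi<\omega_1$ there is $v\in\Pi$ such that $h(n,j)<v(n)$ for almost all $(n,j)\in L_\xi$.*
3. *Let $A$ and $\zeta$ be as in Lemma 2.2(1), and let $i<\omega_1$. There is $v\in\Pi$ such that $c_{h(n,x_\zeta(n))}(i)<v(n)$ for almost all $n\in A$.*

**Proof.** Each part is a density argument.

For (1), let $T$ be a $(t,L_\xi)$-tree. At every node $s\supseteq t$ with $p(s)=(n,j)\notin L_\xi$, discard the successors $\beta\le u(n)$. What remains is a $(t,L_\xi)$-tree which forces the conclusion.

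For (2) and (3), extend a given condition to a $(t,L_\eta)$-tree $T$, with $\eta\ge\xi$ in case (2) and $\eta\ge\zeta$ in case (3). By thinning $T$ we may assume that every $s\supseteq t$ in $T$ with $p(s)\in L_\eta$ has exactly one successor.

Let $n$ be greater than the level of $t$, and put $R_n=\{s\in T:p(s)=(n,0)\}$. Then $|R_n|\le\mu_{n-1}$. Each $s\in R_n$ has a unique extension $s^+\in T$ with $p(s^+)=(n,x_\eta(n))$.

For (2), choose $v(n)<\mu_n$ above all the ordinals $s^+(n,j)$ with $s\in R_n$ and $j<x_\eta(n)$. Then $T$ forces $h(n,j)<v(n)$ for almost all $(n,j)\in L_\eta$. This suffices, since $L_\xi\setminus L_\eta$ is finite.

For (3), note that $\mathrm{Suc}_T(s^+)$ is stationary for each $s\in R_n$. By Fodor's lemma, the map $\beta\mapsto c_\beta(i)$ has a constant value $\gamma_s<\mu_n$ on a stationary subset of it. Shrink each $\mathrm{Suc}_T(s^+)$ to such a subset. The successor set of each node is shrunk at most once, so we obtain a $(t,L_\eta)$-tree $T'$.

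Choose $v(n)<\mu_n$ above all $\gamma_s$ with $s\in R_n$. Then $T'$ forces $c_{h(n,x_\eta(n))}(i)<v(n)$ for almost all $n$. Finally, $x_\eta=^*x_\zeta$ on $A$. $\square$

**Proof of Theorem 3.1.** Let $W$ be $V^{\mathbb L}$ or a countably closed extension of it. In $W$ there are no new reals, $\omega_1$ is preserved, and $cf(\nu)>\omega$. Recall that $\vec g=\langle g_\alpha:\alpha<\nu\rangle$ is cofinal in $\Pi$. We work in $W$.

Suppose first that $A\in I$ is infinite. Take $\zeta$ as in Lemma 2.2(1), and put
$$e(n)=h(n,x_\zeta(n)),\qquad u_i(n)=c_{e(n)}(i)\quad(i<\omega_1).$$
The sequence $\langle u_i:i<\omega_1\rangle$ is strictly increasing at every coordinate, so it is good on $A$. By Lemma 3.2(3), each $u_i$ is $<^*$ some $g_\alpha$ on $A$.

Conversely, for every $\xi$ we have $x_\xi\le^*x_\zeta$ on $A$, so $(n,x_\zeta(n))\notin L_\xi$ for almost all $n\in A$. By Lemma 3.2(1), each $g_\alpha$ is $<^*e$ on $A$. Since $\omega_1$ is preserved, there is then a single $i<\omega_1$ with $g_\alpha<^*u_i$ on $A$. So the two sequences are interleaved on $A$, and $\vec g$ is good on $A$ by Lemma 2.1.

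Now suppose that $B\notin I$.

**Claim.** *For every $\alpha<\nu$ there is $\alpha'<\nu$ such that, for infinitely many $n\in B$, some $j\le n$ satisfies $g_\alpha(n)<h(n,j)<g_{\alpha'}(n)$.*

**Proof of Claim.** By Lemma 3.2(1) there is $\xi$ such that $h(n,x_\xi(n))>g_\alpha(n)$ for almost all $n$. By Lemma 2.2(2) there is $\eta$ such that $(n,x_\xi(n))\in L_\eta$ for infinitely many $n\in B$. Apply Lemma 3.2(2) to $\eta$ to get $v$, and take $\alpha'$ with $v<^*g_{\alpha'}$. This proves the claim, with $j=x_\xi(n)$.

Assume that $X$ and $m$ witness that $\vec g$ is good on $B$. Since $cf(\nu)>\omega$, we can use the claim to choose an increasing sequence $\langle\alpha_i:i<\omega_1\rangle$ in $X$, together with pairs $(n_i,j_i)\in\Omega$, such that $n_i\in B\setminus m$ and
$$g_{\alpha_i}(n_i)<h(n_i,j_i)<g_{\alpha_{i+1}}(n_i).$$
Two indices $i<i'$ have the same pair $(n,j)$. Then
$$h(n,j)<g_{\alpha_{i+1}}(n)\le g_{\alpha_{i'}}(n)<h(n,j),$$
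which is impossible. So $\vec g$ is not good on $B$. $\square$

## 4. AN APPLICATION OF SUPERCOMPACTNESS.

We now transfer the behaviour of one ordinal $\nu$ to stationarily many points of $\aleph_{\omega+1}$.

**Theorem 4.1.** *Assume GCH, and let $\kappa$ be $\kappa^{+\omega+1}$-supercompact. For every ideal $I$ on $\omega$ containing the finite sets, there is a forcing extension with the same reals in which GCH holds and $I_{gd}=I$.*

**Remarks.**

1. Shelah [Sh1] used the fact that $\kappa^{+\omega+1}$ reflects to some $\sigma^{+\omega+1}$, followed by a collapse of $\sigma^{+\omega}$, to obtain non-approachable points in $\aleph_{\omega+1}$. We replace that collapse by the forcing of Theorem 3.1. Namba-style forcings are used to produce non-approachable points in [JL].
2. We must first remove all the non-good points over which we would have no control. For this we shoot a club, much as one does to make a scale good (compare [LM]).

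Put $\lambda=\kappa^{+\omega+1}$. Fix an elementary embedding $j:V\to M$ with critical point $\kappa$, $j(\kappa)>\lambda$ and ${}^\lambda M\subseteq M$. In this section "inaccessible" means inaccessible in $V$. For inaccessible $\rho\le\kappa$ write
$$\rho_n=\rho^{+n+1},\qquad\lambda_\rho=\rho^{+\omega+1}.$$

Let $F$ assign to each inaccessible $\rho<\kappa$ a scale $\vec f^\rho$ of length $\lambda_\rho$ in $\prod_n\rho_n$. Put $\vec f^\kappa=j(F)(\kappa)$. By the closure of $M$, this is a scale of length $\lambda$ in $\prod_n\kappa_n$.

**Definition 4.1.** *Let $\sigma<\rho\le\kappa$ be inaccessible. A limit ordinal $\delta<\lambda_\rho$ is a $\sigma$-copy for $\rho$ if there are strictly increasing maps $\pi_n:\sigma_n\to\rho_n$ such that $\vec f^\rho\restriction\delta$ is interleaved on $\omega$ with $\langle\pi\circ f^\sigma_\beta:\beta<\lambda_\sigma\rangle$. Here $(\pi\circ f)(n)=\pi_n(f(n))$.*

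A $\sigma$-copy remains one in every outer model. By Lemma 2.1, in any such model we have:

$(\star)$ If $\delta$ is a $\sigma$-copy for $\rho$, then $cf(\delta)=cf(\lambda_\sigma)$, and $\vec f^\rho\restriction\delta$ is good on $A$ if and only if $\vec f^\sigma$ is good on $A$.

**Lemma 4.1.** *There is a forcing extension $W_0$ of $V$, with the same reals and cofinalities, which satisfies GCH and in which every $\vec f^\rho$ is still a scale. In $W_0$ there are an inaccessible $\sigma<\kappa$ and a club $C\subseteq\lambda$ such that*

1. *stationarily many $\delta<\lambda$ are $\sigma$-copies for $\kappa$;*
2. *if $\delta\in C$ has uncountable cofinality, then either $\vec f^\kappa\restriction\delta$ is good on $\omega$, or $\delta$ is a $\tau$-copy for $\kappa$ for some inaccessible $\tau$ with $\sigma\le\tau<\kappa$.*

**Proof.** We define an Easton support iteration $\mathbb P_{\kappa+1}$ which is nontrivial only at the inaccessible $\rho\le\kappa$. For such $\rho$ we have $|\mathbb P_\rho|\le\rho$, so $\vec f^\rho$ is a scale in $V^{\mathbb P_\rho}$. In that model, let $T_\rho$ be the set of $\delta<\lambda_\rho$ satisfying one of the following:

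- $\delta$ is not a limit ordinal of uncountable cofinality;
- $\vec f^\rho\restriction\delta$ is good on $\omega$;
- $\delta$ is a $\sigma$-copy for $\rho$, for some inaccessible $\sigma<\rho$.

At stage $\rho$ we force with $\mathbb C_\rho$, the set of nonempty closed bounded subsets of $\lambda_\rho$ that are contained in $T_\rho$, ordered by end-extension.

**Claim 1.** *For every $k<\omega$, the forcing $\mathbb C_\rho$ is $(\rho_k+1)$-strategically closed.*

**Proof of Claim 1.** Consider the player who moves at the even stages, including the limit stages. At her turn $i$, let $\gamma_i$ be the supremum of the ordinals in the conditions played so far. She chooses $u_i\in\prod_n\rho_n$ such that $f^\rho_{\gamma_i}<^*u_i$, and such that $u_i(n)>u_{i'}(n)$ for all her earlier turns $i'$ and all $n>k$. This is possible because $i\le\rho_k$. She then chooses a successor ordinal $\alpha>\gamma_i$ with $u_i<^*f^\rho_\alpha$. She plays the union of the earlier conditions together with $\{\gamma_i,\alpha\}$.

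We need only check that $\gamma_i\in T_\rho$ when $i$ has uncountable cofinality. In that case her earlier functions $u_{i'}$ form a sequence which is good on $\omega$ and interleaved with $\vec f^\rho\restriction\gamma_i$. Now apply Lemma 2.1. This proves the claim.

So $\mathbb C_\rho$ adds no $\rho_k$-sequences of ordinals for any $k$, and hence no $\rho^{+\omega}$-sequences. It has size $\lambda_\rho$, and it adds a club subset of $\lambda_\rho$ contained in $T_\rho$. The usual factor analysis of Easton iterations (see [Cu]) shows that $\mathbb P_{\kappa+1}$ preserves cofinalities and GCH and adds no $\omega$-sequences of ordinals. In particular, each $\vec f^\rho$ remains a scale.

Let $G$ be $\mathbb P_\kappa$-generic, let $K$ be $\mathbb C_\kappa$-generic over $V[G]$, and put $W_0=V[G*K]$. In $V[G]$, let $S_\sigma$ be the set of $\sigma$-copies for $\kappa$, and let $S=\bigcup_{\sigma<\kappa}S_\sigma$.

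**Claim 2.** *$S$ is stationary in $W_0$.*

**Proof of Claim 2.** The model $M[G]$ is closed under $\lambda$-sequences in $V[G]$. Also $j(F)\restriction\kappa=F$ and $j(F)(\kappa)=\vec f^\kappa$. So $j(\mathbb P_\kappa)$ factors as $\mathbb P_\kappa*\dot{\mathbb C}_\kappa*\dot{\mathbb R}$. Let $H$ be $\mathbb R$-generic over $W_0$, and lift $j$ to
$$j:V[G]\to M^*=M[G*K*H].$$

Let $\delta^*=\sup j''\lambda$, so that $\delta^*<j(\lambda)$. Put $\pi_n=j\restriction\kappa_n$. Then $\langle\pi_n:n<\omega\rangle\in M$, and for $\alpha<\lambda$ we have
$$\pi\circ f^\kappa_\alpha=j(f^\kappa_\alpha)=j(\vec f^\kappa)_{j(\alpha)}.$$
Hence, in $M^*$, the ordinal $\delta^*$ is a $\kappa$-copy for $j(\kappa)$. Therefore $\delta^*\in j(S)\subseteq j(T_\kappa)$.

Since $\mathbb C_\kappa$ has size $\lambda$ in $V[G]$ and $j\restriction\lambda\in M$, we have $j''K\in M^*$. The members of $j''K$ are conditions in $j(\mathbb C_\kappa)$, linearly ordered by end-extension, and their maxima are cofinal in $\delta^*$. So
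$$q=\bigcup j''K\cup\{\delta^*\}$$
is a condition in $j(\mathbb C_\kappa)$ below every member of $j''K$. Forcing below $q$, we can lift $j$ to $W_0$.

If $D\in W_0$ is club in $\lambda$, then $j''D$ is unbounded in $\delta^*$, so $\delta^*\in j(D)\cap j(S)$. By elementarity $D\cap S\neq\emptyset$. This proves the claim.

As $\kappa<\lambda$, some $S_\sigma$ is stationary in $W_0$. Take the least such $\sigma$. Let $C$ be a club contained in $\bigcup K$ and disjoint from $S_\tau$ for every inaccessible $\tau<\sigma$. Since $C\subseteq T_\kappa$, both (1) and (2) hold. $\square$

**Proof of Theorem 4.1.** Let $W_0$, $\sigma$ and $C$ be given by Lemma 4.1. In the final model $\kappa_n$ will be $\aleph_{n+3}$, so we put
$$I'=\{A\subseteq\omega:\{n+3:n\in A\}\in I\}.$$
In $W_0$, apply Theorem 3.1 to the ideal $I'$, the cardinals $\mu_n=\sigma_n$ and the scale $\vec f^\sigma$. This gives a forcing $\mathbb L$ of size at most $\lambda_\sigma$. Let $W_1$ be an extension of $W_0$ by $\mathbb L$, and let $W_2$ be an extension of $W_1$ by $\mathrm{Col}(\omega_1,{<}\kappa)$.

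The model $W_2$ has the same reals as $V$. It satisfies GCH, and in it $\kappa=\aleph_2$, $\kappa_n=\aleph_{n+3}$ and $\lambda=\aleph_{\omega+1}$. It is an extension of $W_0$ by a forcing of size $\kappa$. So $\vec f^\kappa$ is still a scale, and stationary subsets of $\lambda$ remain stationary. We work in $W_2$.

Let $A\in I'$ be infinite, and let $\delta\in C$ have uncountable cofinality. We show that $\vec f^\kappa\restriction\delta$ is good on $A$. By Lemma 4.1(2) there are three cases.

*Case 1: $\vec f^\kappa\restriction\delta$ is good on $\omega$ in $W_0$.* The same witness works in $W_2$.

*Case 2: $\delta$ is a $\sigma$-copy for $\kappa$.* By Theorem 3.1, $\vec f^\sigma$ is good on $A$. Apply $(\star)$.

*Case 3: $\delta$ is a $\tau$-copy for $\kappa$, where $\sigma<\tau<\kappa$.* Since $|\mathbb L|<\tau$, in $W_1$ the $\tau_n$ are regular and $\vec f^\tau$ is a scale. The collapse adds no $\omega$-sequences. So in $W_2$ the sequence $\vec f^\tau$ is still cofinal in $\prod_n\tau_n$, and each $\tau_n$ has cofinality $\omega_1$.

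Choose strictly increasing cofinal maps $d_n:\omega_1\to\tau_n$, and put $u_i(n)=d_n(i)$. The sequence $\langle u_i:i<\omega_1\rangle$ is good on $\omega$ and interleaved with $\vec f^\tau$. By Lemma 2.1, $\vec f^\tau$ is good on $\omega$. Apply $(\star)$.

So the restriction of $\vec f^\kappa$ to the coordinates in $A$ is a good scale in $\prod_{n\in A}\aleph_{n+3}$.

Now let $B\notin I'$. By Theorem 3.1, $cf(\lambda_\sigma)>\omega$ and $\vec f^\sigma$ is not good on $B$. By $(\star)$, every $\sigma$-copy $\delta$ has uncountable cofinality, and $\vec f^\kappa\restriction\delta$ is not good on $B$. These $\delta$ form a stationary set. By Proposition 2.1(3) and Lemma 2.1, every scale of length $\lambda$ in $\prod_{n\in B}\aleph_{n+3}$ has stationarily many points of uncountable cofinality that are not good.

Finitely many coordinates affect neither membership in $I$ nor membership in $I_{gd}$. Hence $I_{gd}=I$ in $W_2$. $\square$

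**Concluding Remarks.**

$(*)_1$ If $\kappa$ is supercompact, the hypothesis GCH can be dropped. One first forces GCH by the usual class iteration, which adds no reals and preserves the supercompactness of $\kappa$ (see [Me]).

$(*)_2$ Some large cardinal assumption is needed for every proper ideal $I$. If GCH holds and $I_{gd}\neq\mathcal P(\omega)$, then weak square fails at $\aleph_\omega$. We do not know the exact consistency strength.

$(*)_3$ In $W_2$ a single stationary set, the set of $\sigma$-copies, witnesses the failure of goodness for all sets outside $I$ at once. Its points have cofinality $\omega_1$.

$(*)_4$ CH was used twice: to build the sequence of Lemma 2.2, and to combine the strategies in Lemma 3.1. We do not know which ideals can occur as $I_{gd}$ under Martin's Axiom with the failure of CH.
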